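\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\hat{\mathbb E}}
\newcommand{\V}{\mathcal V}
\newcommand{\mL}{\mathcal L}
\newcommand{\mE}{\mathcal E}
\newcommand{\mH}{\mathcal H}
\newcommand{\mO}{\mathcal O}
\newcommand{\hX}{\hat X}
\newcommand{\tX}{\tilde X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Cubature for MKV-FBSDEs without non-degeneracy]{Cubature of optimal order for decoupled McKean-Vlasov forward backward SDEs without any non-degeneracy condition}
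\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit cubature algorithm for decoupled McKean-Vlasov forward backward stochastic differential equations. With a cubature formula of any degree $m\ge2$ and $N$ time steps, it approximates the forward law and the backward value function with error $O(N^{-(m-1)/2})$, and this order is optimal. The terminal condition is only Lipschitz. The coefficients are smooth and bounded, with a general dependence on the law. No ellipticity, H\"ormander or UFG condition is imposed.

The proof rests on a regularity theorem: the Kusuoka-Stroock derivative bounds hold for arbitrary smooth time dependent vector fields, with H\"older data in the linear case and Lipschitz data in the semi-linear case.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the numerical solution of the decoupled McKean-Vlasov forward backward stochastic differential equation (MKV-FBSDE)
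\begin{equation}\label{sys}
\left\{\begin{array}{l}
dX_t=\sum_{i=0}^dV_i(t,X_t,\mu_t)\circ dB^i_t,\\[2pt]
dY_t=-f(t,X_t,Y_t,Z_t,\nu_t)\,dt+Z_t\cdot dB^{1:d}_t,\\[2pt]
X_0=x_0,\qquad Y_T=\phi(X_T).
\end{array}\right.
\end{equation}
Here $X$ takes values in $\R^n$ and $Y$ in $\R$, $B^{1:d}$ is a Brownian motion and $B^0_t=t$. The measure $\mu_t$ is the law of $X_t$, and $\nu_t$ is the law of $(X_t,Y_t)$. Writing the forward equation in Stratonovich form is no restriction for the coefficients considered below. Such systems arise in the control of an agent placed in a large population; see \cite[Section 5]{CG} and \cite{CaD}.

\medskip
\textbf{Cubature algorithms for MKV-FBSDEs.} The method of Kusuoka \cite{Kus} and Lyons and Victoir \cite{LV} replaces $B$, on each of $N$ steps, by finitely many paths whose iterated integrals have the Brownian expectations up to degree $m$. For an SDE without interaction and a Lipschitz test function, its order $(m-1)/2$ is known under the UFG condition, a finite generation property of the Lie brackets of the vector fields \cite{LV,CL}. This condition enters through the derivative bounds of Kusuoka and Stroock \cite{KS}. Crisan and Delarue \cite{CD} extended those bounds to semi-linear equations, again under UFG, and second order cubature schemes for BSDEs followed \cite{CMa,ChG}. Multistep schemes of higher order are available for smooth solutions \cite{Cha,ZFZ}, also in a mean field setting \cite{SYZZ}.

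Chaudru de Raynal and Garcia Trillos \cite{CG} introduced cubature for \eqref{sys}. For scalar interactions they obtain order $(m-1)/2$ for the forward law. For the backward component they obtain order one if $m\ge3$ and order two if $m\ge7$. They need either a smooth $\phi$, or a Lipschitz $\phi$ and uniform ellipticity, and they point out that the UFG theory does not cover the time dependence created by the law. Crisan and McMurray \cite{CM} treat the forward equation under a uniform strong H\"ormander condition. Their bound has order at most $(m-2)/2$ as soon as brackets are needed.

We show that no such condition is necessary, and that the order $(m-1)/2$ is reached by both components for every $m$. In particular, order two needs only $m=5$. To our knowledge, the removal of the UFG condition is new even for linear problems without interaction.

\medskip
\textbf{The conditional system.} As in \cite{CG}, we freeze the laws. Set $V_i^\mu(t,x)=V_i(t,x,\mu_t)$ and
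\[
\V_0=\partial_t+V_0^\mu\cdot\nabla,\qquad \V_i=V_i^\mu\cdot\nabla\quad(1\le i\le d),\qquad \mL=\V_0+\tfrac12\sum_{i=1}^d\V_i^2 .
\]
With $(\mu_s)$ and $(\nu_s)$ fixed, \eqref{sys} started from $x$ at time $t$ is a classical FBSDE. We denote its solution by $(X^{t,x},Y^{t,x},Z^{t,x})$ and put
\[
P_{t,s}\psi(x)=\E\psi(X_s^{t,x}),\qquad u(t,x)=Y^{t,x}_t .
\]
Then $Y_t=u(t,X_t)$. We will see that $v=(\V_1u,\dots,\V_du)$ is well defined for $t<T$, that $Z_t=v(t,X_t)$, and that
\begin{equation}\label{pde}
\mL u+f(t,x,u,v,\nu_t)=0,\qquad u(T,\cdot)=\phi .
\end{equation}

\medskip
\textbf{Assumptions.} Let $F(\zeta,\pi)$ be a function of a finite dimensional variable $\zeta$ and a probability measure $\pi$. We call $F$ \emph{regular} if there are functions $F_0=F$ and $F_j(\zeta,\pi,y_1,\dots,y_j)$, $j\ge1$, with two properties. First, each $F_j$ and all its derivatives in $(\zeta,y)$ are bounded and jointly continuous, for the weak topology in $\pi$. Second,
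\begin{equation}\label{lin}
F_j(\zeta,\pi',y)-F_j(\zeta,\pi,y)=\int_0^1\big\la\pi'-\pi,\,F_{j+1}(\zeta,\pi+s(\pi'-\pi),y,\cdot)\big\ra\,ds .
\end{equation}
Examples are the scalar interactions $F(\zeta,\la\pi,\varphi\ra)$ of \cite{CG,CM} and the interactions $\int F(\zeta,y)\pi(dy)$, with $F,\varphi\in C_b^\infty$. Our only assumption is the following.
\begin{description}
\item[(H)] $V_0,\dots,V_d$ and $f$ are regular, and $\phi$ is Lipschitz.
\end{description}
Regular functions are Lipschitz for the Wasserstein distance $\mathcal W_1$, so \eqref{sys} is well posed \cite[Chapter 4]{CaD}.

\medskip
\textbf{Objectives and organization of this paper.} We approximate $\mu$, $u$ and $v$. Section \ref{s:algo} describes the algorithm and Section \ref{s:main} states the results. Section \ref{s:ex} gives two examples showing that they are sharp. After the preliminaries of Section \ref{s:prel}, the rates are proved in Section \ref{s:proof}. That proof uses the derivative bounds and one-step estimates established in Section \ref{s:tools}. The corollaries are proved in Section \ref{s:cor}.

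\medskip
\textbf{Notations.} We write $\la\pi,\psi\ra=\int\psi\,d\pi$. The space $C_b^\infty$ consists of the functions that are bounded together with all their derivatives. We denote by $\|g\|_k$ the largest supremum norm of the partial derivatives of $g$ of orders $1$ to $k$. For a function of $(t,x)$ this includes time derivatives, and $\|g\|_{k,I}$ is the same quantity on $I\times\R^n$. We call $g$ \emph{smooth} if all these seminorms are finite. The $\theta$-H\"older seminorm in $x$ is $|\cdot|_\theta$. Constants $C$ may change from line to line, but never depend on $N$.

\section{Algorithm}\label{s:algo}

\textbf{Multi-indices.} For $\beta=(\beta_1,\dots,\beta_l)\in\{0,\dots,d\}^l$, the weight $\|\beta\|$ is $l$ plus the number of zero entries. Concatenation is denoted by $*$, and $\V_\beta=\V_{\beta_1}\cdots\V_{\beta_l}$. For a path $\omega$ with $\omega^0(t)=t$, we write $I_\beta(\omega)=\int_{t_1<\dots<t_l}d\omega^{\beta_1}(t_1)\cdots d\omega^{\beta_l}(t_l)$. For $B$ these are Stratonovich integrals.

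\begin{definition}[\cite{LV}]
A cubature formula of degree $m$ is a family of continuous paths of bounded variation $\omega_1,\dots,\omega_\kappa:[0,1]\to\R^d$ starting at $0$, with positive weights $\lambda_1,\dots,\lambda_\kappa$ of sum one, such that $\sum_j\lambda_jI_\beta(\omega_j)=\E I_\beta(B)$ on $[0,1]$ whenever $\|\beta\|\le m$.
\end{definition}

Such formulas exist for all $m$ and $d$ \cite{LV}. We fix one with $m\ge2$, and set
\[
p=\frac{m-1}2,\qquad q=\lceil m/2\rceil .
\]

\subsection{Main idea}
In the forward pass, the coefficients are extrapolated in time from the laws already computed. This is a variant of the Lagrange method of \cite{CM}. In the backward pass, $Y$ is computed by an Adams rule, as in \cite{Cha}. The process $Z$ is computed by numerical differentiation of $s\mapsto\E[Y_s(B_s-B_t)\mid\mathcal F_t]$ at $s=t$, as in \cite{ZFZ}. This formula involves only increments of the paths, which is why the degree $m$ need not be raised.

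\subsection{Algorithms}
\textbf{The subdivision.} We refine Kusuoka's subdivision at both ends. Fix $\gamma>m-1$ and let
\[
T_k=T\,\frac{k^\gamma}{k^\gamma+(N-k)^\gamma},\qquad h_k=T_{k+1}-T_k .
\]
Let $j_0,\dots,j_{N-1}$ be independent indices with law $(\lambda_j)$. The random path $\omega$ is defined by $\omega^0(t)=t$, $\omega(0)=0$ and $\omega(t)=\omega(T_k)+\sqrt{h_k}\,\omega_{j_k}((t-T_k)/h_k)$ on $[T_k,T_{k+1}]$. We write $\hE$ for the expectation on this finite space, and $\hE_k$ for the expectation given $j_0,\dots,j_{k-1}$.

\medskip
\textbf{Algorithm 1 (building the tree).} Set $\hX_0=x_0$, and let $\hat\mu_k$ denote the law of $\hX_k$. For $k=0,\dots,N-1$:
\begin{enumerate}
\item Let $t\mapsto\hat V_i(t,x)$ be the Lagrange polynomial taking the value $V_i(T_j,x,\hat\mu_j)$ at $T_j$, for $(k-q+1)_+\le j\le k$.
\item Solve $d\hat x=\sum_{i=0}^d\hat V_i(t,\hat x)\,d\omega^i$ on $[T_k,T_{k+1}]$, with $\hat x(T_k)=\hX_k$.
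\item Take for $\hX_{k+1}$ any point within distance $N^{-p-1}$ of $\hat x(T_{k+1})$, chosen as a function of $(k,\hX_k,j_k)$.
\end{enumerate}

\medskip
For $k<N-q$, define weights $a_{kj}$ and $b_{kj}$, $1\le j\le q$, by requiring for polynomials $\Pi$ that
\begin{align*}
\textstyle\sum_ja_{kj}\Pi(T_{k+j})&=\Pi'(T_k)&&\text{if }\deg\Pi\le q\text{ and }\Pi(T_k)=0,\\
\textstyle\sum_jb_{kj}\Pi(T_{k+j})&=\textstyle\int_{T_k}^{T_{k+1}}\Pi(t)\,dt&&\text{if }\deg\Pi\le q-1 .
\end{align*}

\textbf{Algorithm 2 (backward scheme).} For $k\ge N-q$, set $\hat Y_k=\phi(\hX_k)$ and $\hat Z_k=0$. For $k=N-q-1,\dots,0$, set
\[
\hat Y_k=\hE_k\Big[\hat Y_{k+1}+\sum_{j=1}^qb_{kj}\hat F_{k+j}\Big],\qquad
\hat Z_k=\sum_{j=1}^qa_{kj}\,\hE_k\big[\hat Y_{k+j}\,(\omega(T_{k+j})-\omega(T_k))\big].
\]
Here $\hat F_l=f(T_l,\hX_l,\hat Y_l,\hat Z_l,\hat\nu_l)$, and $\hat\nu_l$ is the law of $(\hX_l,\hat Y_l)$.

\begin{remark}
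The scheme is explicit, and $\hat Y_k$, $\hat Z_k$ are functions of $\hX_k$. The tolerance in step (3) allows for an ODE solver. It also allows rounding to a lattice of mesh comparable to $N^{-p-1}$; grids are used for the same purpose in \cite{ChG}. Since $|\hX_k-x_0|\le C\sqrt N$, each level then has $O(N^{n(p+3/2)})$ distinct nodes instead of $\kappa^k$.
\end{remark}

\section{Main Results}\label{s:main}

We measure the backward errors as in \cite{CG}, by maxima over the nodes of level $k$:
\[
\mE_u(k)=\max|\hat Y_k-u(T_k,\hX_k)|,\qquad \mE_v(k)=\max|\hat Z_k-v(T_k,\hX_k)| .
\]

\begin{theorem}\label{main}
Assume \textbf{(H)}, $m\ge2$ and $\gamma>m-1$. There are constants $C$ and $N_0$ such that, for $N\ge N_0$ and every smooth $\psi$,
\begin{gather}
\max_{k\le N}|\la\mu_{T_k}-\hat\mu_k,\psi\ra|\le C\|\psi\|_{m+2}\,N^{-(m-1)/2},\qquad \mathcal W_1(\mu_T,\hat\mu_N)\le CN^{-(m-1)/2},\label{fwd}\\
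\max_{k<N}\big(\mE_u(k)+h_k^{1/2}\mE_v(k)\big)\le CN^{-(m-1)/2}.\label{bwd}
\end{gather}
\end{theorem}

Proposition \ref{opt} shows that the exponent cannot be increased for any formula whose degree is exactly $m$.

\medskip
\textbf{Derivative bounds.} Without non-degeneracy, $u$ need not be differentiable in $x$. We say that $g$ is \emph{$\V$-smooth} on a time interval $I$ if it is the uniform limit on $I\times\R^n$ of smooth functions $g_j$ such that $\V_\beta g_j$ converges uniformly for every $\beta$. The limit is the distributional derivative $\V_\beta g$. It\^o's formula, and the chain rule along solutions of ODEs driven by the $V_i^\mu$, extend to such functions by passing to the limit.

\begin{theorem}\label{reg}
Let $\beta$ be a non-empty multi-index.
\begin{enumerate}
\item[(i)] Let $V_0^\mu,\dots,V_d^\mu$ be arbitrary fields in $C_b^\infty([0,T]\times\R^n)$, and let $\psi$ be $\theta$-H\"older with $0<\theta\le1$. Then $w(t,\cdot)=P_{t,T}\psi$ is $\V$-smooth on compact subintervals of $[0,T)$, $\mL w=0$, and
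\[
|\V_\beta w(t,x)|\le C_\beta\,|\psi|_\theta\,(T-t)^{(\theta-\|\beta\|)/2}.
\]
\item[(ii)] Under \textbf{(H)}, $u$ is Lipschitz in $x$ uniformly in $t$, is $\V$-smooth on compact subintervals of $[0,T)$, solves \eqref{pde}, and
\[
|\V_\beta u(t,x)|\le C_\beta\,(T-t)^{(1-\|\beta\|)/2}.
\]
\end{enumerate}
\end{theorem}

For Lipschitz data these are the exponents known under UFG. Section \ref{s:ex} shows that (i) is false for $\theta=0$.

\medskip
\textbf{Equations without interaction.} The UFG condition can be deleted from the convergence theorem for the classical method.

\begin{corollary}\label{klv}
Suppose that $V_i\in C_b^\infty([0,T]\times\R^n)$ do not depend on the law. Let $\psi$ be $\theta$-H\"older with $0<\theta\le1$. Build $\omega$ on the subdivision $T_k=T(1-(1-k/N)^\gamma)$ with $\gamma>(m-1)/\theta$, and let $\tX$ solve $d\tX=\sum_iV_i(t,\tX)\,d\omega^i$ with $\tX_0=x_0$. Then
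\[
|\hE\psi(\tX_T)-\E\psi(X_T)|\le C|\psi|_\theta N^{-(m-1)/2}.
\]
\end{corollary}

\textbf{Removing the weight on $v$.} Away from $T$, a wider stencil replaces the factor $h_k^{1/2}$ in \eqref{bwd} by an arbitrarily small loss of order. Fix an integer $J>p$ and let $H=N^{-p/(J+1)}$. Given $k$, let $k_j$ be the first index with $T_{k_j}\ge T_k+jH$. Choose $c_1,\dots,c_J$ so that $\sum_jc_j\Pi(T_{k_j})=\Pi'(T_k)$ for all polynomials of degree at most $J$ that vanish at $T_k$. Put
\[
\check Z^i_k=\sum_{j=1}^Jc_j\,\hE_k\big[\hat Y_{k_j}\sin(\omega^i(T_{k_j})-\omega^i(T_k))\big].
\]

\begin{corollary}\label{vcor}
In the setting of Theorem \ref{main}, suppose that $\phi$ is bounded and let $\delta>0$. For $N$ large, at every node with $T_k\le T-\delta$,
\[
|\check Z_k-v(T_k,\hX_k)|\le C_{\delta,J}\,N^{-pJ/(J+1)} .
\]
\end{corollary}

We do not know whether the exact order $p$ can be reached for $v$ in this unweighted norm.

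\section{Examples}\label{s:ex}

\subsection{The order is optimal}
\begin{proposition}\label{opt}
Suppose that the cubature formula has degree $m$ but not $m+1$. There are data satisfying \textbf{(H)} and $c>0$ such that, when the ODEs are solved exactly, $|\la\mu_T-\hat\mu_N,\phi\ra|\ge cN^{-p}$ on every subdivision with $N$ steps. On the subdivision of Section \ref{s:algo}, also $\mE_u(0)\ge cN^{-p}/2$ for large $N$.
\end{proposition}

\begin{proof}
Put $c_\beta=\sum_j\lambda_jI_\beta(\omega_j)-\E I_\beta(B)$. Choose $\alpha=(\alpha_1,\dots,\alpha_l)$ with $\|\alpha\|=m+1$ and $c_\alpha\neq0$. On $\R^{l+1}$, with coordinates indexed by $0,\dots,l$ and elementary matrices $E_{j,j'}$, let
\[
A_i=\sum_{j:\,\alpha_j=i}(E_{j,j-1}-E_{j-1,j}).
\]
Take $f=0$ and $x_0=(1,0,\dots,0)$. Near the unit sphere, let $V_i(x)=\epsilon^{\|(i)\|}A_ix$ and $\phi(x)=x_l$, and cut these functions off elsewhere. The $A_i$ are antisymmetric, so all paths stay on the sphere.

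Over a step $h$, the exact mean is multiplied by $e^{hG}$, where $G=\epsilon^2(A_0+\frac12\sum_{i\ge1}A_i^2)$. The cubature mean is multiplied by
\[
M(h)=e^{hG}+(\epsilon^2h)^{p+1}D+O\big((\epsilon^2h)^{p+3/2}\big),\qquad D=\sum_{\|\beta\|=m+1}c_\beta\,\cdots A_{\beta_2}A_{\beta_1}.
\]
A nearest neighbour walk from $0$ to $l$ crosses every edge. Hence only $\beta=\alpha$ contributes to the entry $(l,0)$ of $D$, and this entry is $c_\alpha$. Any product of the matrices $M(h_k)$ and $e^{h_kG}$ over distinct steps equals $\mathrm{Id}+O(\epsilon^2)$. Telescoping gives
\[
\la\hat\mu_N-\mu_T,\phi\ra=\epsilon^{m+1}(c_\alpha+O(\epsilon))\sum_kh_k^{p+1}.
\]
Fix $\epsilon$ small and use $\sum_kh_k^{p+1}\ge T^{p+1}N^{-p}$. Finally, $\hat Y_0=\la\hat\mu_{N-q},\phi\ra$ differs from $\la\hat\mu_N,\phi\ra$ by $O(N^{-\gamma/2})=o(N^{-p})$.
\end{proof}

\subsection{Bounded data are not enough}
Let $a\in C_b^\infty(\R)$ vanish on $(-\infty,0]$ and be positive on $(0,\infty)$. On $\R^2$ take $V_0=0$, $\V_1=\partial_1$, $\V_2=a(x_1)\partial_2$ and $\psi_j(x)=\cos(jx_2)$. As $j\to\infty$,
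\[
P_{0,1}\psi_j(x_1,0)=\E\exp\Big(-\frac{j^2}2\int_0^1a(x_1+B^1_s)^2ds\Big)\longrightarrow\mathbb P\Big(x_1+\max_{[0,1]}B^1\le0\Big).
\]
The limit is not differentiable at $x_1=0$. So $\V_1^2P_{0,1}\psi_j$ is not bounded uniformly in $j$, although $|\psi_j|\le1$. The bounds in terms of $\sup|\psi|$ that hold under UFG therefore fail in general.

\section{Preliminaries}\label{s:prel}

By rescaling time, we assume from now on that $T=1$. For an interval $I$, we write
\[
[g]_{k,I}=\max_{\|\beta\|=k}\ \sup_{I\times\R^n}|\V_\beta g| .
\]

\textbf{The subdivision.} Put $s_k=1-T_k$ and $\eta_k=h_k/s_k$. Up to multiplicative constants, $h_k$ equals $N^{-\gamma}\min(k+1,N-k)^{\gamma-1}$ and $s_k$ equals $(1-k/N)^\gamma$. Thus $h_k\le C/N$ and $\eta_k\le C/(N-k)$. Consecutive steps are comparable, and so are $s_k$ and $s_{k+1}$ for $k\le N-2$. It follows that the Lagrange basis polynomials of Algorithm 1 are bounded on $[T_k,T_{k+1}]$, that $|a_{kj}|\le C/h_k$, and that $|b_{kj}|\le Ch_k$. Since $\gamma>2p$,
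\begin{equation}\label{sums}
\sum_{k<N}s_k^{1/2}\eta_k^{p+1}\le CN^{-p},\qquad\sum_{k<N}h_k\eta_k^{2p}\le CN^{-2p},\qquad s_{N-q}\le CN^{-2p}.
\end{equation}

\textbf{Time derivatives of the McKean terms.} Let $F$ be regular and let $\pi_t$ be the law of $G(t,X_t)$. By \eqref{lin} and It\^o's formula,
\[
\tfrac{d}{dt}F(\zeta,\pi_t)=\E\big[\mL\{F_1(\zeta,\pi,G)\}(t,X_t)\big]\big|_{\pi=\pi_t}.
\]
By iteration, the $j$-th derivative is a finite linear combination of terms
\begin{equation}\label{chain}
\E\Big[\mL_1^{j_1}\cdots\mL_l^{j_l}\{F_l(\zeta,\pi,G,\dots,G)\}\big((t,X^1_t),\dots,(t,X^l_t)\big)\Big]\Big|_{\pi=\pi_t},\qquad j_1+\dots+j_l=j .
\end{equation}
Here the $X^i$ are independent copies of $X$, and $\mL_i$ acts on the $i$-th copy of $G$. Besides space derivatives, this formula needs $j$ time derivatives of $G$ and $j-1$ time derivatives of the $V^\mu_i$. Taking $G(t,x)=x$, an induction on $j$ shows that $V^\mu_i\in C_b^\infty([0,1]\times\R^n)$. We extend these fields to elements of $C_b^\infty(\R^{1+n})$.

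\medskip
\textbf{The linear equation with smooth data.} The derivatives in $x$ of $X^{t,x}$ have bounded moments of all orders. Let $\psi$ be smooth and $w(t,\cdot)=P_{t,S}\psi$. Then $\mL w=0$ and, on $I=[-1,S]$ with $S\le1$,
\begin{equation}\label{flow}
[w]_{k,I}\le C\|\psi\|_k\quad(k\ge1),\qquad\|w\|_{k,I}\le C\|\psi\|_{2k},\qquad|w(t,\cdot)|_\theta\le C|\psi|_\theta .
\end{equation}

\textbf{Artificial dynamics.} Given a level $k_0$ and a starting point, we let $\tX$ solve
\[
d\tX=\sum_{i=0}^dV^\mu_i(t,\tX)\,d\omega^i,\qquad t\ge T_{k_0},
\]
and we write $\tX_k$ for its value at time $T_k$. This process uses the cubature paths and the exact coefficients.

\section{Proof of Theorem \ref{main}}\label{s:proof}

The function $u$ is regular along the exact fields $\V_i$, but not necessarily along the computed fields $\hat V_i$. We therefore expand only along $\tX$, and we compare $\hX$ with $\tX$ in mean square.

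\subsection{Rate of convergence of the forward approximation: proof of \eqref{fwd}}

\begin{claim}\label{weak}
Let $\tX_{k_0}=x$ and $k\ge k_0$. Then $|\hE\psi(\tX_k)-P_{T_{k_0},T_k}\psi(x)|\le CN^{-p}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\psi$ is smooth and $\|\psi\|_{m+2}\le1$;
\item[(b)] $k=N$ and $|\psi|_1\le1$;
\item[(c)] $k<N$ and $\psi=\Psi(\cdot,u(T_k,\cdot))$, with $\Psi$ in a fixed bounded subset of $C_b^\infty(\R^{n+1})$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $w(t,\cdot)=P_{t,T_k}\psi$, so that $\mL w=0$. The error is the sum over $k_0\le l<k$ of the terms $\hE[w(T_{l+1},\tX_{l+1})-w(T_l,\tX_l)]$. We bound them by \eqref{one1} with $M=m$.

In case (a), \eqref{flow} bounds each term by $Ch_l^{p+1}$. In cases (b) and (c), Theorem \ref{reg}(i) and Lemma \ref{comp} give the bound $Cs_l^{1/2}\eta_l^{p+1}$ for $l\le N-2$. The term $l=N-1$ occurs only in case (b), and the Lipschitz property bounds it by $Ch_{N-1}^{1/2}$. We conclude with \eqref{sums}.
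\end{proof}

Set $\mE_\mu(k)=\max_{j\le k}\sup\{|\la\mu_{T_j}-\hat\mu_j,\psi\ra|:\psi\text{ smooth},\ \|\psi\|_{m+2}\le1\}$.

\begin{claim}\label{strong}
Let $\tX_{k_0}=\hX_{k_0}$ and $D_k=\hX_k-\tX_k$. For $k\ge k_0$,
\[
\hE_{k_0}|D_k|^2\le CN^{-2p}+C\sum_{l<k}h_l\,\mE_\mu(l)^2 .
\]
\end{claim}

\begin{proof}
On $[T_k,T_{k+1}]$, define $V_i^\sharp$ like $\hat V_i$, with $\mu_{T_j}$ in place of $\hat\mu_j$. Both fields are bounded together with their space derivatives. By \eqref{lin},
\[
|\hat V_i-V^\sharp_i|+|\nabla\hat V_i-\nabla V_i^\sharp|\le C\mE_\mu(k).
\]
The interpolation error $|V^\sharp_i-V^\mu_i|$ is at most $Ch_k^q$ if $k\ge q-1$. In the first steps it is at most $CT_{k+1}\le CN^{-\gamma}$, and then also $h_k\le CN^{-\gamma}$.

Let $x^\sharp$ solve the ODE with fields $V^\sharp_i$ from $\tX_k$. The variation of $\omega$ on the step is $O(\sqrt{h_k})$. Since $q+\frac12\ge p+1$ and $3\gamma/2\ge p+1$, Gronwall's lemma gives
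\[
|x^\sharp(T_{k+1})-\tX_{k+1}|\le CN^{-p-1},\qquad\sup_t|\hat x(t)-x^\sharp(t)|\le C(|D_k|+\mE_\mu(k)).
\]
Now write
\[
\hat x(T_{k+1})=\hX_k+\sum_i\int\hat V_i(t,\hX_k)\,d\omega^i(t)+\sum_{i,j}\iint_{s<t}\nabla\hat V_i(t,\hat x(s))\hat V_j(s,\hat x(s))\,d\omega^j(s)\,d\omega^i(t),
\]
and subtract the same identity for $x^\sharp$. We obtain $D_{k+1}=D_k+M_k+R_k$, where
\[
M_k=\sum_{i\ge1}\int\big(\hat V_i(t,\hX_k)-V^\sharp_i(t,\tX_k)\big)\,d\omega^i(t)
\]
and
\[
|M_k|\le Ch_k^{1/2}(|D_k|+\mE_\mu(k)),\qquad|R_k|\le Ch_k(|D_k|+\mE_\mu(k))+CN^{-p-1}.
\]

The integrand of $M_k$ is a polynomial in $t$ of degree at most $q-1$. For $l\le q-1$, the integral $\int(t-T_k)^ld\omega^i$ is a multiple of $I_{(0,\dots,0,i)}$, whose weight is $2l+1\le m$. Its mean is therefore the Brownian one, namely zero. Hence $\hE_kM_k=0$, and the $M_k$ are orthogonal. This yields
\[
\hE_{k_0}|D_k|^2\le CN^{-2p}+C\sum_{k_0\le l<k}h_l\big(\hE_{k_0}|D_l|^2+\mE_\mu(l)^2\big),
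\]
and Gronwall's lemma concludes.
\end{proof}

Take $k_0=0$. Claims \ref{weak}(a) and \ref{strong} give $\mE_\mu(k)^2\le CN^{-2p}+C\sum_{l<k}h_l\mE_\mu(l)^2$. Hence $\mE_\mu(N)\le CN^{-p}$, which is the first bound in \eqref{fwd}. Claim \ref{strong} now reads
\begin{equation}\label{coupl}
\hE_{k_0}|\hX_k-\tX_k|^2\le CN^{-2p}\qquad\text{whenever }\tX_{k_0}=\hX_{k_0}\text{ and }k\ge k_0 .
\end{equation}
Together with Claim \ref{weak}(b) and Kantorovich duality, this gives the second bound.\qed

\subsection{Rate of convergence of the backward approximation: proof of \eqref{bwd}}

Put $\varepsilon=N^{-p}$. Fix a node of level $k_0<N$ and start $\tX$ there. Let $\tilde Y_k$, $\tilde Z_k$ and $\tilde F_k$ be the values of $u$, $v$ and $F:=-\mL u$ at $(T_k,\tX_k)$. Set $y_k=\hat Y_k-\tilde Y_k$ and $z_k=\hat Z_k-\tilde Z_k$.

\begin{claim}\label{cons}
For $k_0\le k<N-q$,
\begin{gather*}
\Big|\tilde Y_k-\hE_k\Big[\tilde Y_{k+1}+\sum_jb_{kj}\tilde F_{k+j}\Big]\Big|\le Cs_k^{1/2}\eta_k^{p+1},\\
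\Big|\tilde Z_k-\sum_ja_{kj}\hE_k\big[\tilde Y_{k+j}(\omega(T_{k+j})-\omega(T_k))\big]\Big|\le C\eta_k^p .
\end{gather*}
\end{claim}

\begin{proof}
On $I=[T_k,T_{k+q}]$, Theorem \ref{reg}(ii) gives $[u]_{l,I}\le Cs_k^{(1-l)/2}$ for $l\ge1$, and $[F]_{l,I}\le C[u]_{l+2,I}$. Apply \eqref{one1} to $u$ with $M=m$, and to $F$ with $M=m-2$. The rule $(b_{kj})$ is exact on the resulting polynomial, whose degree is at most $q-1$. Up to an error $Cs_k^{1/2}\eta_k^{p+1}$, the first expectation therefore equals
\[
\sum_{2l\le m}\frac{h_k^l}{l!}\mL^lu-\sum_{2l\le m-2}\frac{h_k^{l+1}}{(l+1)!}\mL^{l+1}u=u
\]
evaluated at $(T_k,\tX_k)$.

For the second bound, apply \eqref{one2} to $u$. The rule $(a_{kj})$ is exact on the polynomial part and returns $v(T_k,\tX_k)$. The remainder is at most $Ch_k^{-1}h_k^{(m+1)/2}s_k^{(1-m)/2}=C\eta_k^p$.
\end{proof}

\begin{claim}\label{driver}
For $k_0\le k<N$, we have $|\hat F_k-\tilde F_k|\le C(|y_k|+|z_k|+|\hX_k-\tX_k|+\mE_u(k)+\varepsilon)$.
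\end{claim}

\begin{proof}
By \eqref{pde} and \eqref{lin}, it is enough to bound $\la\hat\nu_k-\nu_{T_k},\Psi\ra$ for $\Psi$ in a bounded subset of $C_b^\infty$. Replacing $\hat Y_k$ by $u(T_k,\hX_k)$ costs $C\mE_u(k)$. Since $u$ is Lipschitz, replacing $\hX_k$ by the artificial dynamics started at the root costs $C\varepsilon$, by \eqref{coupl}. What remains is bounded by Claim \ref{weak}(c).
\end{proof}

We finish with a discrete energy estimate. Let $\|\cdot\|$ be the $L^2$ norm conditional on the chosen node. All sums below run over $k_0\le k<N$. Put
\[
g_k=y_k-\hE_ky_{k+1},\qquad\sigma_k=\|y_{k+1}-\hE_ky_{k+1}\|,\qquad\bar\mE(k)=\max_{k\le l\le N}\mE_u(l),
\]
\[
\Sigma=\sum\sigma_k^2,\qquad\Xi=\sum h_k\|z_k\|^2,\qquad\Phi=\sum h_k\|\hat F_k-\tilde F_k\|^2,\qquad U=\varepsilon^2+\sum h_k\bar\mE(k)^2 .
\]
By \eqref{coupl}, $\|y_k\|\le\mE_u(k)+C\varepsilon$. Since $f$ is bounded, $|u(t,\cdot)-\phi|\le C\sqrt{1-t}$. So for $k\ge N-q$ we have $\|y_k\|\le C\varepsilon$, and also $h_k|z_k|^2\le C\varepsilon^2$ if $k<N$. With Claim \ref{cons} and \eqref{sums}, this gives numbers $\varphi_k,r_k\ge0$ such that
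\begin{equation}\label{gk}
\|g_k\|\le h_k\varphi_k+r_k,\qquad\sum h_k\varphi_k^2\le C\Phi,\qquad\sum r_k\le C\varepsilon .
\end{equation}

Sum the inequalities $\|y_{k+1}\|^2=\|y_k-g_k\|^2+\sigma_k^2\ge\|y_k\|^2-2\|y_k\|\|g_k\|+\sigma_k^2$. By \eqref{gk},
\begin{equation}\label{en}
|y_{k_0}|^2+\Sigma\le C\big(\varepsilon^2+\varepsilon\bar\mE(k_0)+U^{1/2}\Phi^{1/2}\big).
\end{equation}

Next, $y_{k+j}-y_k=\sum_{l=k}^{k+j-1}(y_{l+1}-\hE_ly_{l+1}-g_l)$. The increment $\omega(T_{k+j})-\omega(T_k)$ is centred and $O(\sqrt{h_k})$. Claim \ref{cons} then gives, for $k<N-q$,
\[
h_k^{1/2}\|z_k\|\le C\sum_{l=k}^{k+q-1}(\sigma_l+\|g_l\|)+Ch_k^{1/2}\eta_k^p .
\]
Hence $\Xi\le C(\Sigma+\Phi/N+\varepsilon^2)$, by \eqref{gk} and \eqref{sums}. Claim \ref{driver} gives $\Phi\le C(\Xi+U)$. For $N$ large, these two bounds imply $\Xi+\Phi\le C(\Sigma+U)$. Inserting this in \eqref{en} and using Young's inequality, we get
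\begin{equation}\label{fin}
|y_{k_0}|^2+\Xi\le C\big(U+\varepsilon\bar\mE(k_0)\big).
\end{equation}

At the chosen node $\tX_{k_0}=\hX_{k_0}$, so $y_{k_0}$ and $z_{k_0}$ are the errors that we want to bound. Take the maximum of \eqref{fin} over all nodes of all levels from $k_0$ on. This gives
\[
\bar\mE(k_0)^2\le C\varepsilon^2+C\sum h_k\bar\mE(k)^2 .
\]
For $N$ large, Gronwall's lemma yields $\bar\mE(0)\le C\varepsilon$. Then \eqref{fin} gives $h_{k_0}|z_{k_0}|^2\le\Xi\le C\varepsilon^2$, which proves \eqref{bwd}.\qed

\section{Mathematical tools}\label{s:tools}

At scale $r$, arbitrary vector fields behave like the generators of a free nilpotent group, up to an error $r^K$ times Euclidean derivatives. This is the lifting idea of Rothschild and Stein \cite{RS}. We use it without a rank condition, and exploit the fact that $K$ is arbitrary while the number of Euclidean derivatives does not depend on $K$. For data mollified at scale $1/\lambda$, the error is then harmless as soon as $r\le\lambda^{-\sigma}$, for any $\sigma>0$. H\"older continuity absorbs the resulting small power of $\lambda$.

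\subsection{An interior estimate}

Let $\mathfrak f$ be the free Lie algebra on $e_0,\dots,e_d$, graded by giving weight $2$ to $e_0$ and weight $1$ to the other generators. The dilation $\delta_r$ multiplies elements of weight $l$ by $r^l$. Fix $K\ge2$, and let $\mathfrak g$ be the quotient of $\mathfrak f$ by the elements of weight greater than $K$. As a vector space, we identify $\mathfrak g$ with the span of the elements of weight at most $K$.

The Campbell-Hausdorff product makes $\mathfrak g$ a group, with Lebesgue measure as Haar measure. Define $Q$ by $\det\delta_r=r^Q$ on $\mathfrak g$. Let $U_i$ be the left invariant field equal to $e_i$ at $0$. It is polynomial and divergence free. Let $\xi_0$ be the linear form equal to $1$ on $e_0$ and to $0$ on the other generators and on all brackets. Choose a Euclidean norm with $|\xi_0|\le|\xi|$, and put
\[
\mH=U_0+\tfrac12\sum_{i\ge1}U_i^2,\qquad\mO=\{\xi:|\xi|\le1,\ \xi_0\ge0\}.
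\]

The next lemma is an application of Folland's method of homogeneous fundamental solutions \cite{Fol}. We include a proof because we need the one-sided domain $\mO$.

\begin{lemma}\label{group}
Let $\|\alpha\|=k\ge1$. For every $w\in C^{k+2}(\mathfrak g)$,
\[
|U_\alpha w(0)|\le C\Big(\sup_{\mO}|w|+\max_{\|\beta\|\le k}\sup_{\mO}|U_\beta\mH w|\Big).
\]
\end{lemma}

\begin{proof}
By mollification we may take $w\in C^\infty$. Let $\xi(s)$ be the diffusion with generator $\mH$ started at $0$, and let $\Gamma(A)=\E\int_0^\infty\mathbf 1_A(\xi(s))\,ds$. Since $\xi_0(s)=s$, this is a Radon measure carried by $\{\xi_0>0\}$. It\^o's formula gives $\int\mH\varphi\,d\Gamma=-\varphi(0)$ for $\varphi\in C_c^\infty$. The brackets of the $U_i$ span the tangent space at every point, so $-U_0+\frac12\sum_{i\ge1}U_i^2$ is hypoelliptic by H\"ormander's theorem \cite{Hor}. Thus $\Gamma$ has a density, still denoted by $\Gamma$, which is $C^\infty$ away from $0$. Brownian scaling shows that it is homogeneous of degree $2-Q$.

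Let $\chi\in C_c^\infty(\{|\xi|<1\})$ equal $1$ near $0$. Take $\varphi(\xi)=\chi(\xi)w(\xi'\xi)$ and integrate by parts in the terms containing derivatives of $\chi$. By left invariance,
\[
w(\xi')=\int\Gamma_1(\xi)\,w(\xi'\xi)\,d\xi-\int\chi\Gamma(\xi)\,(\mH w)(\xi'\xi)\,d\xi ,
\]
where $\Gamma_1\in C_c^\infty$ is supported in $\mO$.

Apply $U_\alpha$ in $\xi'$ at $\xi'=0$. We have $\xi'\xi=\xi(\xi^{-1}\xi'\xi)$, and conjugation replaces $e_i$ by $e^{-\ad\xi}e_i$. Writing brackets as combinations of words, we see that $U_\alpha$ acts under the integrals as a finite sum $\sum_\beta p_\beta(\xi)U_\beta$. Here $\|\beta\|\ge k$, and $p_\beta$ is a homogeneous polynomial of degree $\|\beta\|-k$.

In the first integral, move all derivatives onto $\Gamma_1p_\beta$. In the second, write $\beta=\beta'*\beta''$, where $\beta''$ is the longest final segment of weight at most $k$. Then $\|\beta'\|\le\|\beta\|-k+1$. Move $U_{\beta'}$ onto $\chi\Gamma p_\beta$. Near $0$, each kernel obtained along the way is homogeneous of degree at least
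\[
(2-Q)+(\|\beta\|-k)-\|\beta'\|\ge1-Q .
\]
These kernels are integrable. Cutting out the origin at scale $\epsilon$ produces errors $O(\epsilon)$, so the integrations by parts are legitimate. All kernels are supported in $\mO$, and the estimate follows.
\end{proof}

For an interval $I$, put $\osc_r(g,I)=\sup\{|g(s,x)-g(s,x')|:s\in I,\ |x-x'|\le r\}$.

\begin{proposition}\label{int}
Let $k\ge1$ and $K\ge2$. There is a constant $C$, depending only on $k$, $K$ and the fields $V_i^\mu$, with the following property. If $0<r\le1$, $I=[t,t+r^2]$, and $g\in C^{k+2}(I\times\R^n)$ satisfies $\|g\|_{k+2,I}<\infty$, then
\[
r^k[g]_{k,\{t\}}\le C\Big(\osc_r(g,I)+\sum_{l=0}^kr^{l+2}[\mL g]_{l,I}+r^K\|g\|_{k+2,I}\Big).
\]
\end{proposition}

\begin{proof}
Extend $g$ to a $C^{k+2}$ function on $\R^{1+n}$. Let $\Lambda$ be the Lie homomorphism from $\mathfrak f$ to the vector fields on $\R^{1+n}$ that sends $e_i$ to $r^{\|(i)\|}\V_i$. Fix $z=(t,x)$. For $\xi\in\mathfrak g$, put $A=\Lambda\xi$ and $\Theta(\xi)=e^A(z)$, where $e^{\tau A}$ denotes the flow of $A$.

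Regard $U_i(\xi)$ as an element of $\mathfrak g\subset\mathfrak f$, and let $A'=\Lambda U_i(\xi)$. By variation of constants, the derivative of $\Theta$ in the direction $U_i(\xi)$ is the value at $\Theta(\xi)$ of the field $\int_0^1(e^{\tau A})_*A'\,d\tau$. Now $\frac d{d\tau}(e^{\tau A})_*A'=-(e^{\tau A})_*[A,A']$. By Taylor's formula in $\tau$, this field equals
\[
\Lambda\Big(\sum_{j=0}^K\frac{(-\ad\xi)^j}{(j+1)!}U_i(\xi)\Big)
\]
plus a weighted average of push-forwards of $\Lambda((\ad\xi)^{K+1}U_i(\xi))$, with brackets taken in $\mathfrak f$. The sum in parentheses equals $e_i$ in $\mathfrak g$, by the formula for the differential of the exponential map. Every other term has weight greater than $K$, and so carries a factor $r^{K+1}$. Therefore
\[
U_i(g\circ\Theta)(\xi)=\big((r^{\|(i)\|}\V_i+r^{K+1}R_i^\xi)g\big)(\Theta(\xi)).
\]
The vector field $R^\xi_i$ is bounded, with all its derivatives in $\xi$ and in space-time, uniformly in $|\xi|\le1$ and $r\le1$.

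Brackets have no $\partial_t$ component. So for $\xi\in\mO$ we have $\Theta(\xi)=(s,x')$, with $s=t+r^2\xi_0\in I$ and $|x'-x|\le Cr$. Iterating the last identity gives, on $\mO$ and for $1\le\|\beta\|\le k+2$,
\begin{equation}\label{lift}
\big|U_\beta(g\circ\Theta)-r^{\|\beta\|}(\V_\beta g)\circ\Theta\big|\le Cr^{K+1}\|g\|_{k+2,I}.
\end{equation}
Moreover, It\^o's formula gives $|g(z)-\E g(s,X_s^{t,x})|\le r^2[\mL g]_{0,I}$, and $\E|X^{t,x}_s-x'|\le Cr$. Hence
\[
\sup_{\mO}|g\circ\Theta-g(z)|\le C\osc_r(g,I)+r^2[\mL g]_{0,I}.
\]
Apply Lemma \ref{group} to $w=g\circ\Theta-g(z)$, and use \eqref{lift} on both sides.
\end{proof}

\subsection{The conditional linear PDE}

From now on $\lambda$ ranges over $\{1,2,4,\dots\}$.

\begin{lemma}\label{sum}
Let $I$ be an interval of length at least $1/2$, and let $\tau,\theta\in(0,1]$. Let $w^\lambda$ be smooth on $I\times\R^n$, with $|w^\lambda-w|\le C_0\lambda^{-\theta}$. Suppose that
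\[
[w^\lambda]_{k,I}\le C_{k,\sigma}\min(\tau,\lambda^{-\sigma})^{\theta-k}\qquad\text{for all }k\ge1,\ \sigma\in(0,1]\text{ and }\lambda .
\]
Then $w$ is $\V$-smooth on $I$, and $[w]_{k,I}\le C\tau^{\theta-k}$ for $k\ge1$. The constant $C$ depends only on $k$, $\theta$ and the constants in the hypotheses.
\end{lemma}

\begin{proof}
From any point of $I\times\R^n$, the integral curve of $\V_i$ stays in $I\times\R^n$ for a time $1/4$ in at least one direction. Taylor's formula along this curve, with step $\sqrt\epsilon/4$, shows that for $\epsilon\le1$
\[
|G|\le M\epsilon\ \text{ and }\ |\V_i^2G|\le M\quad\Longrightarrow\quad|\V_iG|\le9M\sqrt\epsilon .
\]

Fix $k$, and take $\sigma=\theta2^{-k-1}/(k+2)$. Let $\lambda_0$ be the first $\lambda$ with $\lambda^{-\sigma}\le\tau$, so that $\lambda_0^{-\sigma}\ge\tau/2$. For $\lambda\ge\lambda_0$, the difference $D=w^{2\lambda}-w^\lambda$ satisfies $|D|\le C\lambda^{-\theta}$, and $[D]_{l,I}\le C\lambda^{\sigma(k+2)}$ for $1\le l\le k+2$. Applying the implication above at most $k$ times gives
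\[
[D]_{k,I}\le C\lambda^{\sigma(k+2)-\theta2^{-k}}=C\lambda^{-\theta2^{-k-1}} .
\]
This is summable in $\lambda$. So the derivatives converge uniformly, and $[w]_{k,I}\le[w^{\lambda_0}]_{k,I}+C\le C\tau^{\theta-k}$.
\end{proof}

\textbf{Proof of Theorem \ref{reg}(i).} Assume $|\psi|_\theta=1$. Let $\psi^\lambda$ be a mollification of $\psi$ at scale $1/\lambda$, and let $w^\lambda(t,\cdot)=P_{t,1}\psi^\lambda$. Then $|w^\lambda-w|\le C\lambda^{-\theta}$ and $\mL w^\lambda=0$. By \eqref{flow}, $\osc_r(w^\lambda,\cdot)\le Cr^\theta$ and $\|w^\lambda\|_{k+2}\le C\lambda^{2k+4}$.

Fix $t\in[0,1)$, and put $\tau=\sqrt{1-t}$ and $r=\min(\tau,\lambda^{-\sigma})$. Choose $K$ with $\sigma(K-1)\ge2k+4$, so that $r^K\lambda^{2k+4}\le r$. Proposition \ref{int} gives $[w^\lambda]_{k,[-1,t]}\le Cr^{\theta-k}$. Lemma \ref{sum} concludes.\qed

\subsection{The conditional semi-linear PDE}

Let $\phi^\lambda$ be a mollification of $\phi$ at scale $1/\lambda$. Denote by $u^\lambda$, $v^\lambda$ and $\nu^\lambda$ the objects associated with \eqref{sys} when $\phi$ is replaced by $\phi^\lambda$. The forward component is unchanged. We use three classical facts on BSDEs with Lipschitz drivers.
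\begin{enumerate}
\item[(B1)] Solutions are Lipschitz in $L^2$ with respect to the terminal value and the driver, also in the McKean-Vlasov case \cite[Chapter 4]{CaD}.
\item[(B2)] Consider a linear BSDE with bounded coefficients, terminal value $\xi$ and forcing term $g$. For $a\ge2$, the $L^a$ norms of $\sup_s|Y_s|$ and $(\int|Z_s|^2ds)^{1/2}$ are at most $C_a\big\||\xi|+\int|g_s|ds\big\|_{L^a}$ \cite{BDHPS}.
\item[(B3)] Suppose that the terminal function is smooth, and that the driver is continuous in $t$ and $C_b^\infty$ in $(x,y,z)$ uniformly in $t$. Then the value function is a classical solution of the semi-linear PDE, its space derivatives of all positive orders are bounded and continuous, and $Z=v(s,X_s)$. This is the theorem of Pardoux and Peng \cite{PP} in its iterated form; see \cite{CD} and \cite[Lemma 8.2]{CG}.
\end{enumerate}

\begin{lemma}\label{tame}
The function $u^\lambda$ is smooth on $[0,1]\times\R^n$ and $|u^\lambda-u|\le C/\lambda$. Moreover,
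\[
|\partial_t^j\nabla^lu^\lambda|\le C_{j,l}\,\lambda^{2j+l-1}\qquad\text{whenever }2j+l\ge1 .
\]
\end{lemma}

\begin{proof}
Applying (B1) to \eqref{sys} gives $\mathcal W_1(\nu^\lambda_t,\nu_t)\le C/\lambda$. Applying it to the conditional system then gives $|u^\lambda-u|\le C/\lambda$. The driver $f(t,x,y,z,\nu_t^\lambda)$ satisfies the hypotheses of (B3), uniformly in $\lambda$.

\emph{Space derivatives.} Let $\Upsilon=(X,Y,Z)$ solve the mollified conditional system from $(t,x)$, and let $\partial^k$ denote a derivative of order $k$ in $x$. We prove by induction on $k\ge1$ that all $L^a$ norms of $\sup_s|\partial^kY_s|$ and $(\int|\partial^kZ_s|^2ds)^{1/2}$ are $O(\lambda^{k-1})$, uniformly in $(t,x)$. At $s=t$, this gives $|\nabla^ku^\lambda|\le C\lambda^{k-1}$.

The pair $(\partial^kY,\partial^kZ)$ solves a linear BSDE with bounded coefficients. Its terminal value is $O(\lambda^{k-1})$ in $L^a$. Its forcing term is bounded by $C|\partial^kX|$ plus products $C\prod_{i=1}^l|\partial^{k_i}\Upsilon|$, with $l\ge2$, $k_i\ge1$ and $\sum k_i=k$. Estimate the first two factors of such a product in $L^2(ds)$, by the induction hypothesis. They contribute $\lambda^{k_1+k_2-2}$. Any other factor has $k_i\le k-2$. Since $Y=u^\lambda(s,X_s)$ and $Z=v^\lambda(s,X_s)$, its supremum in time is $O(\lambda^{k_i})$ in every $L^a$, again by the induction hypothesis. So the time integral of each product is $O(\lambda^{k-2})$ in $L^a$, and (B2) completes the induction.

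\emph{Time derivatives.} Suppose that the statement holds for up to $j$ time derivatives and any number of space derivatives. Count a time derivative twice. Derivatives of $u^\lambda$ and $v^\lambda$ of total order $s\ge1$ are then $O(\lambda^s)$, provided they contain at most $j$ time derivatives. By the chain rule and \eqref{chain} with $G=(x,u^\lambda)$, the derivative $\partial_t^j\nabla^l$ of
\[
F^\lambda=f(t,x,u^\lambda,v^\lambda,\nu_t^\lambda)
\]
exists, is continuous and is $O(\lambda^{2j+l})$. The equation $\mL u^\lambda=-F^\lambda$ expresses $\partial_tu^\lambda$ in terms of $F^\lambda$ and two space derivatives of $u^\lambda$. This gives the statement for $j+1$.
\end{proof}

Put $A_k(t)=1+\max_{1\le l\le k}[u^\lambda]_{l,[0,t]}$. The chain rule for the fields $\V_i$, together with \eqref{chain}, gives
\begin{equation}\label{Fl}
[F^\lambda]_{l,[0,t]}\le C\max\prod_iA_{k_i+1}(t).
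\end{equation}
The maximum is over finite, possibly empty, families of positive integers with $\sum k_i\le l$. Indeed, a derivative of weight $k_i$ of $u^\lambda$ or $v^\lambda$ is bounded by $A_{k_i+1}$. By \eqref{chain}, $j$ time derivatives falling on $\nu^\lambda_t$ produce derivatives of $u^\lambda$ of total weight at most $2j$.

Used with \eqref{Fl}, Proposition \ref{int} loses one derivative but gains a factor $r$. The next lemma turns this gain into an improvement of the scale.

\begin{lemma}\label{boot}
For every $\sigma\in(0,1]$ and $k\ge1$, there is $C$ such that for all $\lambda$ and all $t\in[0,1)$,
\begin{equation}\label{Hs}
A_k(t)\le C\min(\sqrt{1-t},\lambda^{-\sigma})^{1-k}.
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma=1$, this follows from Lemma \ref{tame}. The bound becomes stronger as $\sigma$ decreases. So it suffices to assume it for $\sigma$ and all $k$, and to prove it for $2\sigma/3$ and a given $k_*$.

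Fix $t$, and put $\tau=\sqrt{1-t}$ and
\[
\rho=\min(\tau,\lambda^{-\sigma}),\qquad r=\min(\tau,\lambda^{-2\sigma/3}),\qquad\vartheta=r/\rho\ge1 .
\]
Since $r\le\rho^{2/3}$, we have $r\vartheta^2\le1$. For $0\le b\le k_*$, let
\[
t_b=t+\frac{(k_*-b)r^2}{2k_*},\qquad B_k(b)=r^{k-1}A_k(t_b).
\]
We show by induction on $b$ that
\begin{equation}\label{Hb}
B_k(b)\le C_{k,b}\,\vartheta^{(k-1-b)_+}\qquad\text{for all }k\ge1 .
\end{equation}
For $b=0$, this is the hypothesis, because $1-t_0\ge\tau^2/2$.

Assume \eqref{Hb} for some $b<k_*$. Apply Proposition \ref{int} to $u^\lambda$ at scale $r/\sqrt{2k_*}$, at all times in $[0,t_{b+1}]$ and for all orders up to $k$. By Lemma \ref{tame}, the oscillation is $O(r)$. Since $r\le\lambda^{-2\sigma/3}$, the Euclidean remainder is also $O(r)$ if $K$ is large enough. With \eqref{Fl}, we obtain
\[
B_k(b+1)\le C\Big(1+r\max_{\sum k_i\le k}\prod_iB_{k_i+1}(b)\Big)\le C\big(1+r\vartheta^{(k-b)_+}\big)\le C\vartheta^{(k-2-b)_+}.
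\]
The second inequality uses $\sum_i(k_i-b)_+\le(k-b)_+$, and the third uses $r\vartheta^2\le1$. This proves \eqref{Hb}. For $b=k=k_*$, it reads $A_{k_*}(t)\le Cr^{1-k_*}$, as required.
\end{proof}

\textbf{Proof of Theorem \ref{reg}(ii).} The Lipschitz bound follows from Lemma \ref{tame}. For $t\ge1/2$, apply Lemma \ref{sum} on $I=[0,t]$, with $\theta=1$ and $\tau=\sqrt{1-t}$. Its hypotheses are Lemmas \ref{tame} and \ref{boot}. This gives the $\V$-smoothness and the bounds on all of $[0,1)$. Equation \eqref{pde} is the limit of the equation for $u^\lambda$. It\^o's formula then gives $Z_t=v(t,X_t)$.\qed

\medskip
The law of $Y$ requires one more estimate. It concerns a linear problem whose terminal data are regular only along the fields, and it must hold up to the terminal time of that problem.

\begin{lemma}\label{comp}
Let $\Psi\in C_b^\infty(\R^{n+1})$ and $0\le S<1$. The function $w(t,\cdot)=P_{t,S}[\Psi(\cdot,u(S,\cdot))]$ is $\V$-smooth on $[0,S]$, and
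\[
[w]_{k,[0,t]}\le C(1-t)^{(1-k)/2}\qquad(k\ge1,\ 0\le t\le S).
\]
The constant does not depend on $S$, and is uniform for $\Psi$ in a bounded subset of $C_b^\infty$.
\end{lemma}

\begin{proof}
Let $g=\Psi(x,u^\lambda)$ and $w^\lambda(s,\cdot)=P_{s,S}[g(S,\cdot)]$ for $s\le S$. Then $|w^\lambda-w|\le C/\lambda$. Fix $k$ and let $J=k+2$. Extend $w^\lambda$ to $s\in[S,1]$ by
\[
w^\lambda=\sum_{j=0}^J\frac{(S-s)^j}{j!}\mL^jg,\qquad\text{so that}\qquad\mL w^\lambda=\mathbf 1_{s\ge S}\frac{(S-s)^J}{J!}\mL^{J+1}g .
\]
The two pieces agree at $s=S$. Their time derivatives of order at most $J$ at $s=S$ are determined by the equation, so they agree as well. The extension is therefore $C^J$. By Lemma \ref{tame} and \eqref{flow}, $\|w^\lambda\|_J$ is bounded by a power of $\lambda$.

Let $\tau=\frac12\sqrt{1-t}$ and $r=\min(\tau,\lambda^{-\sigma})$. Consider $I=[t',t'+r^2]$ with $-1\le t'\le t$. On $I\cap[S,1]$, we have $s-S\le r^2$ and $1-s\ge3\tau^2$. By Lemma \ref{boot} and the chain rule, the derivatives of $g$ of weight $l\ge1$ are $O(r^{1-l})$ there. Consequently $[\mL w^\lambda]_{l,I}\le Cr^{-1-l}$ for $l\le k$, and $|w^\lambda-g|\le Cr$ on $I\cap[S,1]$. Both $g$ and, for $s\le S$, $w^\lambda$ are Lipschitz in $x$ uniformly in $\lambda$. Hence $\osc_r(w^\lambda,I)\le Cr$.

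Proposition \ref{int}, with $K$ large, now gives $[w^\lambda]_{k,[-1,t]}\le Cr^{1-k}$. We conclude by Lemma \ref{sum}.
\end{proof}

\subsection{One-step errors}

\begin{lemma}
Let $1\le j\le q$, $I=[T_k,T_{k+j}]$ and $H=T_{k+j}-T_k$. Let $g$ be $\V$-smooth on $I$, and put
\[
R_M=h_k^{(M+1)/2}[g]_{M+1,I}+h_k^{(M+2)/2}[g]_{M+2,I}.
\]
For $0\le M\le m$,
\begin{equation}\label{one1}
\Big|\hE_k\,g(T_{k+j},\tX_{k+j})-\sum_{2l\le M}\frac{H^l}{l!}\mL^lg(T_k,\tX_k)\Big|\le CR_M .
\end{equation}
For $1\le i\le d$, there is a polynomial $\Pi$ of degree at most $m/2$, not depending on $j$, with $\Pi(0)=0$, $\Pi'(0)=\V_ig(T_k,\tX_k)$ and
\begin{equation}\label{one2}
\big|\hE_k\big[g(T_{k+j},\tX_{k+j})(\omega^i(T_{k+j})-\omega^i(T_k))\big]-\Pi(H)\big|\le Ch_k^{1/2}R_{m-1}.
\end{equation}
\end{lemma}

\begin{proof}
This is the expansion of \cite{LV}, written in space-time. Iterating the chain rule along $(t,\tX_t)$ gives
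\[
g(T_{k+j},\tX_{k+j})=\sum_{\|\beta\|\le M}I_\beta(\omega)\,\V_\beta g(T_k,\tX_k)+\text{remainder}.
\]
The remainder is a sum of iterated integrals of derivatives of $g$ of weight $M+1$ or $M+2$. On $I$, the variation of $\omega^0$ is $O(h_k)$ and that of the other coordinates is $O(\sqrt{h_k})$. So the remainder is $O(R_M)$ on every path.

By Chen's identity and independence, $\hE_kI_\beta(\omega)=\E I_\beta(B)$ on $I$ for $\|\beta\|\le m$. These expectations vanish for odd weights, and $\sum_{\|\beta\|=2l}\E I_\beta(B)\,\V_\beta=H^l\mL^l/l!$ \cite{LV}. This proves \eqref{one1}.

For \eqref{one2}, multiply the expansion with $M=m-1$ by $I_{(i)}(\omega)$. By the shuffle identity, $I_\beta I_{(i)}$ is a linear combination of iterated integrals of weight $\|\beta\|+1\le m$. Its mean is therefore the Brownian one. This mean is a constant times $H^{(\|\beta\|+1)/2}$, and it vanishes when $\|\beta\|$ is even. When $\|\beta\|=1$, it equals $H$ for $\beta=(i)$ and $0$ otherwise.
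\end{proof}

\section{Proofs of Corollaries \ref{klv} and \ref{vcor}}\label{s:cor}

\subsection{Proof of Corollary \ref{klv}}
For $j=1$, estimate \eqref{one1} holds on any subdivision. Here $s_k=(1-k/N)^\gamma$ and $\eta_k\le C/(N-k)$. Telescope as in Claim \ref{weak}, using Theorem \ref{reg}(i) for $k\le N-2$ and the H\"older property in the last step. The error is at most
\[
C|\psi|_\theta\sum_{k<N}s_k^{\theta/2}\eta_k^{p+1}\le C|\psi|_\theta N^{-\gamma\theta/2}\sum_{l=1}^Nl^{\gamma\theta/2-p-1}\le C|\psi|_\theta N^{-p},
\]
because $\gamma\theta/2>p$.\qed

\subsection{Proof of Corollary \ref{vcor}}
For $N$ large, the gaps between $T_k,T_{k_1},\dots,T_{k_J}$ lie in $[H/2,2H]$, and $T_{k_J}\le1-\delta/2$. In particular $|c_j|\le C/H$. Fix a node $x$ of level $k$, and let
\[
G(s)=\E\big[u(s,X_s^{T_k,x})\sin(B^i_s-B^i_{T_k})\big].
\]
By It\^o's formula and Theorem \ref{reg}(ii), $G$ has bounded derivatives of all orders on $[T_k,1-\delta/2]$. Also $G(T_k)=0$ and $G'(T_k)=v_i(T_k,x)$. Hence $|\sum_jc_jG(T_{k_j})-v_i(T_k,x)|\le CH^J$.

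In the $j$-th expectation defining $\check Z^i_k$, replace $\hat Y_{k_j}$ by $u(T_{k_j},\tX_{k_j})$, with $\tX$ started at the node. By \eqref{bwd} and \eqref{coupl}, this costs $CN^{-p}$. Now add to $X$ a coordinate $b$ with $db=dB^i$. The enlarged system satisfies \textbf{(H)} and has the same function $u$, which is bounded. Apply Claim \ref{weak}(c) to it, from $(x,0)$, with $\Psi=y\sin b$ truncated outside the range of $u$. The modified expectation is then $G(T_{k_j})+O(N^{-p})$.

The total error is $O(N^{-p}/H+H^J)=O(N^{-pJ/(J+1)})$.\qed

\end{document}
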